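\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newcommand{\mm}{\mathfrak m}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Large powers of ideals]{Large powers of ideals: the Golod property from one Artin--Rees inclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a proper ideal of a Noetherian local ring $R$, or a proper graded ideal of a standard graded algebra $R$ over a field. We give short proofs of two theorems of Herzog, Welker and Yassemi:
\begin{itemize}
\item for each $j$, the Artin--Rees number of the $j$th syzygy module of $I^k$ is eventually independent of $k$;
\item if $R$ is regular, then $R/I^k$ is Golod for all large $k$.
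\end{itemize}
The second proof uses the exactness of the Koszul complex of $R$ and the weak Artin--Rees lemma for its boundaries. As these modules do not involve $I$, the proof combines with Huneke's uniform Artin--Rees theorem to give a bound on $k$ that serves for all ideals of $R$.
\end{abstract}

\maketitle

\section{Introduction}

Large powers of an ideal often have better homological properties than the ideal itself. Herzog, Welker and Yassemi \cite{HWY} established two results of this kind. Our main purpose is to simplify the proof of their theorem on the Golod property, and we treat their theorem on Artin--Rees numbers as well. Both are proved under the original hypotheses.

\smallskip
\noindent{\sf Artin--Rees numbers:}
By \cite[Thm.~3.3]{HWY}, the Artin--Rees number of the $j$th syzygy module of $I^k$ is eventually constant. The proof resolves the Rees algebra, passes to modules of leading forms, and then uses an induction on the generators of a bigraded module. In Theorem~\ref{stable} we keep the resolution of the Rees algebra and replace the other two steps by the observation that the numbers in question eventually do not increase.

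\smallskip
\noindent{\sf Golod property:}
Let $(R,\mm)$ be regular with residue field $K$. In \cite[Thm.~4.1]{HWY} the ring $R/I^k$ is shown to be Golod for $k\gg0$ by an inductive construction of Massey operations. Herzog and Huneke \cite{HH} later obtained all $k\ge2$, but only for graded ideals in characteristic zero. The simplest proof of the full theorem known to us is due to Ahangari Maleki \cite[Lem.~2.1, Lem.~3.1, Thm.~3.2]{AM}; it was recently adapted to ideals of the form $J^kI$ by Limbu and Vraciu \cite{LV}. Its key lemma says that the maps
\begin{equation}\label{tor}
\Tor_i^R(R/I^k,K)\longrightarrow\Tor_i^R(R/I^{k-1},K),\qquad i\ge1,
\end{equation}
vanish for $k\gg0$. To prove the lemma, one shifts to the Koszul homology of the ideals $I^k$, applies the Artin--Rees equality to the cycles, and uses that $I$ annihilates the Koszul homology of a fixed power. A criterion modelled on \cite[Lem.~1.2]{RS} then turns the vanishing into Koszul cycles with zero products, and Golod's theorem \cite{Golod} gives the Poincar\'e series.

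We show that the key lemma can be omitted. In the Koszul complex of $R$, a boundary with coefficients in $I^k$ is the boundary of an element with coefficients in $I^{k-c}$, for a constant $c$. This is just the weak Artin--Rees lemma, and for $k\ge2c$ these elements are already the required cycles modulo $I^k$. Thus the proof of Theorem~\ref{golod} needs no maps of Tor, no homology of the ideals $I^k$, and no annihilation argument.

The use of the Artin--Rees lemma on a Koszul complex comes from \cite{AM}, and for $I=\mm$ from Levin \cite{Levin}. Concluding from cycles with zero products is also standard; see \cite{HH,RS}. What we add is the direct passage from the one to the other. This also strengthens the theorem, because the weak Artin--Rees lemma holds uniformly in $I$, whereas the uniform theorems do not supply the equality used for \eqref{tor}. In Proposition~\ref{uniform} we deduce a bound on $k$ depending only on $R$. We also extend Levin's theorem \cite[Thm.~3.15]{Levin} from $\mm$ to any proper ideal of a Noetherian local ring, as asked in the introduction of \cite{HH}.

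\smallskip
Section~\ref{sec:prelim} fixes notation and recalls the two forms of the Artin--Rees lemma. Section~\ref{sec:stable} concerns Artin--Rees numbers of syzygies. Section~\ref{sec:golod} concerns the Golod property; from the earlier sections it needs only the inclusion \eqref{weak}. Our general reference is \cite{Eisenbud}.

\section{Preliminaries on the Artin--Rees lemma}\label{sec:prelim}

Let $J$ be an ideal of a Noetherian ring and let $N\subset M$ be finitely generated modules. The Artin--Rees lemma \cite[Lem.~5.1]{Eisenbud} provides an integer $c\ge0$ with
\begin{equation}\label{strong}
N\cap J^kM=J^{k-c}(N\cap J^cM)\qquad\text{for all }k\ge c.
\end{equation}
Its \emph{weak form} is the resulting inclusion
\begin{equation}\label{weak}
N\cap J^kM\subset J^{k-c}N\qquad\text{for all }k\ge c,
\end{equation}
which remains true when $c$ is increased.

From now on $(R,\mm)$ is a Noetherian local ring with residue field $K$, or a standard graded $K$-algebra with its graded maximal ideal. In the second case ideals, modules and resolutions over $R$ are graded. The \emph{Artin--Rees number} $\rho(N,M)$ is the least $c\ge0$ satisfying \eqref{strong} for $J=\mm$. If $(\FF,\partial)$ is the minimal free resolution of a finitely generated module $L$, we write $\rho_j(L)=\rho(\partial F_j,F_{j-1})$ for $j\ge1$. For any $R$-modules $N\subset M$ and $i\ge1$ put
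\[
Q_i(N,M)=(N\cap\mm^iM)/\mm(N\cap\mm^{i-1}M).
\]

\begin{Lemma}\label{quotients}
Let $\FF$ be any resolution of $L$ by finitely generated free modules. Then, with the convention $\max\emptyset=0$,
\[
\rho_j(L)=\max\{i\ge1: Q_i(\partial F_j,F_{j-1})\ne0\}.
\]
\end{Lemma}

\begin{proof}
For $J=\mm$, condition \eqref{strong} says that $Q_i(N,M)=0$ for all $i>c$. This settles the case where $\FF$ is minimal. In general $\FF$ is the direct sum of the minimal resolution and a split exact complex \cite[Thm.~20.2]{Eisenbud}. The second summand contributes nothing, since $Q_i$ commutes with direct sums of pairs and $Q_i(0,M)=Q_i(M,M)=0$.
\end{proof}

\section{Stability of Artin--Rees numbers}\label{sec:stable}

The modules $Q_i$ can be formed for all powers of an ideal at once. This gives the first of the two theorems.

\begin{Theorem}\label{stable}
Let $I\subset\mm$ be an ideal. For each $j\ge1$ the number $\rho_j(I^k)$ is constant for $k\gg0$. If $R$ is regular, the numbers $\rho_j(I^k)$ have a bound independent of $j$ and $k$.
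\end{Theorem}

\begin{proof}
Write the Rees algebra $\bigoplus_{k\ge0}I^k$ as a quotient of $S=R[y_1,\dots,y_m]$, graded by the degree in the $y$'s. Let $\FF$ be a resolution of it by finitely generated graded free $S$-modules, chosen bigraded if $R$ is graded. The part of $\FF$ of degree $k$ resolves $I^k$ by finitely generated free $R$-modules. Each $Q_i=Q_i(\partial F_j,F_{j-1})$ is a finitely generated graded $S$-module, and Lemma~\ref{quotients} gives
\[
\rho_j(I^k)=\max\{i\ge1:(Q_i)_k\ne0\}.
\]
By \eqref{strong} for the ideal $\mm S$, only finitely many $Q_i$ are nonzero. Hence all of them are generated in degrees at most some $b\ge0$. For $k\ge b$ we have $(Q_i)_{k+1}=S_1(Q_i)_k$ for every $i$, and so $\rho_j(I^{k+1})\le\rho_j(I^k)$. A nonincreasing sequence of nonnegative integers is eventually constant.

If $R$ is regular, then $\rho_j(I^k)=0$ for $j>\dim R$, and the last assertion follows.
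\end{proof}

\section{The Golod property of large powers}\label{sec:golod}

We use the definition adopted in \cite{HWY}. Let $S$ be a Noetherian local ring or a standard graded algebra, and let $A$ be its Koszul complex on a minimal generating set of the (graded) maximal ideal. The ring $S$ is \emph{Golod} if there is a function $\gamma$, from finite sequences of homogeneous classes in $H_{\ge1}(A)$ to $A_{\ge1}$, such that
\begin{enumerate}
\item[(G1)] $\gamma(h)$ is a cycle representing $h$;
\item[(G2)] for $m\ge2$, with $\bar a=(-1)^{i+1}a$ for $a\in A_i$,
\[
\partial\gamma(h_1,\dots,h_m)=\sum_{\ell=1}^{m-1}\overline{\gamma(h_1,\dots,h_\ell)}\,\gamma(h_{\ell+1},\dots,h_m).
\]
\end{enumerate}
The equivalent definition by the Poincar\'e series is verified directly in Corollary~\ref{series}.

\begin{Theorem}\label{golod}
Let $R$ be a regular local ring or a polynomial ring over $K$, and let $I\subset\mm$ be an ideal, graded in the second case. Then $R/I^k$ is Golod for all $k\gg0$.
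\end{Theorem}

\begin{proof}
Let $C$ be the Koszul complex of $R$ on a minimal generating set of $\mm$. By \eqref{weak}, applied to $\partial C\subset C$, there is $c\ge1$ with
\begin{equation}\label{key}
\partial C\cap I^kC\subset I^{k-c}\partial C=\partial(I^{k-c}C)\qquad\text{for all }k\ge c.
\end{equation}
Let $k\ge2c$. Since $I^k\subset\mm^2$, the Koszul complex of $R/I^k$ is $A=C/I^kC$.

A class $h\in H_i(A)$ with $i\ge1$ is represented by some $u\in C_i$ with $\partial u\in I^kC$. By \eqref{key} there is $v\in I^{k-c}C_i$ with $\partial v=\partial u$. As $R$ is regular, $H_i(C)=0$, so $u-v$ is a boundary and $v$ also represents $h$. Let $\gamma(h)$ be the image of $v$ in $A$. Then (G1) holds, and any product $\gamma(h)\gamma(h')$ lies in $I^{2k-2c}A=0$. Setting $\gamma(h_1,\dots,h_m)=0$ for $m\ge2$ makes every term of (G2) zero.
\end{proof}

For a module $M$ over a ring $S$ as above, with residue field $K$, put
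\[
P^S_M(t)=\sum_{i\ge0}\dim_K\Tor^S_i(M,K)\,t^i.
\]
The next statement is \cite[Cor.~4.3]{HWY}. It follows from Theorem~\ref{golod} by Golod's theorem; see \cite{Golod} or \cite[Thm.~5.2.2]{Avramov}. Since all higher values of $\gamma$ vanish, Golod's resolution is easy to write down, and we do so to keep the argument self-contained.

\begin{Corollary}\label{series}
Let $R$ and $I$ be as in Theorem~\ref{golod}, let $c\ge1$ satisfy \eqref{key}, and let $k\ge2c$. Then all products in $\Tor^R_{\ge1}(R/I^k,K)$ vanish, and
\begin{equation}\label{poincare}
P^{R/I^k}_K(t)=\frac{P^R_K(t)}{1-t\bigl(P^R_{R/I^k}(t)-1\bigr)}.
\end{equation}
Here $P^R_K(t)=(1+t)^{\dim R}$.
\end{Corollary}

\begin{proof}
We keep the notation of the previous proof, so that $H(A)=\Tor^R(R/I^k,K)$. That proof provides homogeneous cycles $z_\lambda\in I^{k-c}A\subset\mm A$ whose classes form a $K$-basis of $H_{\ge1}(A)$, with $z_\lambda z_\mu=0$ for all $\lambda,\mu$. This gives the first assertion.

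Write $|a|$ for the homological degree of $a$. Take letters $y_\lambda$ of degree $|z_\lambda|+1\ge2$, and let $F=\bigoplus_w Aw$, where $w$ runs over all words in these letters, including the empty word. Extend the differential of $A$ to $F$ by
\[
\partial(a\,y_\lambda w)=(\partial a)\,y_\lambda w+(-1)^{|a|}az_\lambda\,w.
\]
The Leibniz rule and the equations $\partial z_\lambda=0=z_\lambda z_\mu$ give $\partial^2=0$. Each $F_i$ is a finitely generated free $R/I^k$-module, $\partial F\subset\mm F$, and $H_0(F)=H_0(A)=K$.

Sorting the nonempty words by their last letter identifies $F/A$ with the direct sum $\bigoplus_\lambda Fy_\lambda$ of shifted copies of the complex $F$. Let $i\ge1$ and assume that $H_j(F)=0$ for $0<j<i$. Since $|y_\lambda|\ge2$, for $n\le i+1$ the classes $[y_\lambda]$ with $|y_\lambda|=n$ form a $K$-basis of $H_n(F/A)$. In the exact sequence
\[
H_{i+1}(F/A)\longrightarrow H_i(A)\longrightarrow H_i(F)\longrightarrow H_i(F/A)\longrightarrow H_{i-1}(A)
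\]
the outer maps send $[y_\lambda]$ to $[z_\lambda]$. So the first is surjective and the last is injective, whence $H_i(F)=0$. By induction $F$ resolves $K$. As $\partial F\subset\mm F$, the ranks of the $F_i$ are the coefficients of $P_K^{R/I^k}(t)$, and counting words gives \eqref{poincare}.
\end{proof}

We close with two extensions. They rest on the following published results, none of which was used above.
\begin{itemize}
\item[(a)] If a ring is essentially of finite type over a Noetherian local ring, then for given finitely generated modules $N\subset M$ one constant $c$ satisfies \eqref{weak} for all ideals $J$ (Huneke \cite[Thm.~4.12]{Huneke}).
\item[(b)] If $\FF$ is a resolution by finitely generated free modules over a Noetherian local ring of dimension $d$, then one constant $c$ satisfies \eqref{weak} for all ideals $J$ and all pairs $\partial F_{i+1}\subset F_i$ with $i\ge d$ (Aberbach, Hosry and Striuli \cite[Main Theorem]{AHS}).
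\item[(c)] The minimal free resolution of the residue field of a Noetherian local ring has the structure of a differential graded algebra (Gulliksen and Schoeller; see \cite[Thm.~6.3.5]{Avramov}).
\end{itemize}
For an arbitrary Noetherian local ring $R$, the map $R\to R/I^k$ is called a \emph{Golod homomorphism} if \eqref{poincare} holds.

\begin{Proposition}\label{uniform}
Let $R$ be a Noetherian local ring or a polynomial ring over $K$. There is an integer $k_0$, depending only on $R$, such that for every ideal $I\subset\mm$ and every $k\ge k_0$:
\begin{itemize}
\item[(i)] if $R$ is regular, then $R/I^k$ is Golod;
\item[(ii)] if $R$ is local, then $R\to R/I^k$ is a Golod homomorphism.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) The pair $\partial C\subset C$ in the proof of Theorem~\ref{golod} does not depend on $I$. By (a), one $c\ge1$ satisfies \eqref{key} for all $I$, and we take $k_0=2c$.

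(ii) Let $C$ now be the minimal free resolution of $K$, with the multiplication given by (c). Apply (a) to the finitely many pairs $\partial C_{i+1}\subset C_i$ with $i<\dim R$, and (b) to the others. This yields one $c\ge1$ satisfying \eqref{key} for all $I$. Let $k\ge k_0=2c$ and $A=C/I^kC$. The choice of the elements $v$ in the proof of Theorem~\ref{golod} used only \eqref{key} and $H_{\ge1}(C)=0$. So $H_{\ge1}(A)$ again has a basis represented by homogeneous cycles in $I^{k-c}A$, finitely many in each degree, and their products vanish. Since $\partial C\subset\mm C$, the proof of Corollary~\ref{series} applies unchanged and gives \eqref{poincare}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} I.~M. Aberbach, A. Hosry and J. Striuli, \emph{Uniform Artin--Rees bounds for syzygies}, Adv. Math. \textbf{285} (2015); arXiv:1406.2866.

\bibitem{AM} R. Ahangari Maleki, \emph{The Golod property for powers of ideals and Koszul ideals}, J. Pure Appl. Algebra \textbf{223} (2019); arXiv:1510.04435.

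\bibitem{Avramov} L.~L. Avramov, \emph{Infinite free resolutions}, in: Six Lectures on Commutative Algebra, Progr. Math. \textbf{166}, Birkh\"auser, 1998, 1--118.

\bibitem{Eisenbud} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Grad. Texts in Math. \textbf{150}, Springer, 1995.

\bibitem{Golod} E.~S. Golod, \emph{On the homology of some local rings}, Soviet Math. Dokl. \textbf{3} (1962), 745--748.

\bibitem{HH} J. Herzog and C. Huneke, \emph{Ordinary and symbolic powers are Golod}, Adv. Math. \textbf{246} (2013); arXiv:1212.6579.

\bibitem{HWY} J. Herzog, V. Welker and S. Yassemi, \emph{Homology of powers of ideals: Artin--Rees numbers of syzygies and the Golod property}, Algebra Colloq. \textbf{23} (2016); arXiv:1108.5862.

\bibitem{Huneke} C. Huneke, \emph{Uniform bounds in Noetherian rings}, Invent. Math. \textbf{107} (1992), 203--223.

\bibitem{Levin} G. Levin, \emph{Local rings and Golod homomorphisms}, J. Algebra \textbf{37} (1975), 266--289.

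\bibitem{LV} D. Limbu and A. Vraciu, \emph{Golod thresholds of ideals and products of ideals in dimension 3}, preprint (2026), arXiv:2611.14876.

\bibitem{RS} M.~E. Rossi and L.~M. \c{S}ega, \emph{Poincar\'e series of modules over compressed Gorenstein local rings}, Adv. Math. \textbf{259} (2014); arXiv:1211.6514.

\end{thebibliography}

\end{document}
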